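\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\textbf{Global well-posedness of all negative flows of the\\[2mm] Heisenberg ferromagnet equation hierarchy}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
\noindent We solve the Cauchy problem for the negative flows of arbitrary order of the Heisenberg ferromagnet hierarchy. In the arclength variable every flow is globally well-posed in the energy space, for data of any size, without weights, moment constraints or assumptions on the spectrum. The solution is a limit of iterated dressing transformations. The data for which the nonlocal terms are defined form a dense invariant set, on which we obtain the unique classical solution. In particular the second negative flow is well-posed in $H^3$, globally in parametric form, and globally in the original variable for small data.
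\end{abstract}

\section{Introduction}

Many integrable equations in non-evolutionary form are negative flows of a soliton hierarchy: their dispersion law is a negative power of the spectral parameter. The classical example is the sine-Gordon equation in light-cone coordinates \cite{AKNS}. A change of the spatial variable turns it into the short pulse equation \cite{SS,SW}, which also has a complex version \cite{Feng}. The algebraic theory of negative hierarchies is well developed, see \cite{AFGZ,Vek} and the recent work on Darboux transformations \cite{MHY}. Ivanov \cite{Iv} treated the complex short pulse equation as the first negative flow of the Heisenberg ferromagnet (HF) hierarchy. He computed the Lax pairs of the first three flows and the one-soliton solutions of the first two.

Much less is known about the Cauchy problem. The real short pulse equation is locally well-posed in $H^2$ \cite{SW}. Pelinovsky and Sakovich \cite{PS} proved global well-posedness for small data, for this equation and for the sine-Gordon equation under a zero-mass constraint. Large solutions can break in the original variable \cite{LPS}. Riemann--Hilbert methods for the real and complex equations \cite{BSZ,LTY,XF} use decaying data and hypotheses on the discrete spectrum. For positive flows there is a theory at all orders, e.g.\ \cite{Ad}, but for the negative HF flows of order $k\ge2$ we know of no well-posedness theorem, even a local one. The $k$-th flow contains $k$ nested antiderivatives, which decay only if the solution satisfies $k$ constraints, nonlinear in general.

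Here we treat all orders and all data of finite energy. We show that in the arclength variable the negative flows define commuting continuous groups on the whole energy space (Theorem \ref{T1}). The constrained data form a dense invariant subset, on which these groups give the unique classical solutions (Theorem \ref{T2}). Theorem \ref{T3} transfers the results to the equations of \cite{Iv}. Infinitely many eigenvalues, multiple eigenvalues and spectral singularities are all allowed. For $k=1$ this removes both the smallness and the constraint from the sine-Gordon result of \cite{PS}, and extends it to complex fields.

Several ingredients are borrowed. The generation of negative flows from a solution expanded at $\lambda=0$ is standard \cite{AFGZ}, and so is the dressing factor \cite{ZS,TU}. Flows have been constructed from an action on Weyl functions, following \cite{SeW}, by Kotani and his collaborators \cite{Ko,KWXZ}. Approximation by regular commuting dynamics, and well-posedness in the sense of a continuous extension, are as in Killip and Vi\c san \cite{KV}. Our growth estimate is a quantitative relative of Krein's theorem on entire functions of bounded type \cite{Lev}. We combine them by viewing the time propagator as an entire function of $1/\lambda$, which the mass of the initial data controls. This gives both compactness and uniqueness, and no inverse scattering problem has to be solved.

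\section{The negative flow of order $k$}

\subsection{Lax form representation}

Let $\theta>0$ be a constant and $\sigma_3=\diag(1,-1)$. The spectral problem of \cite{Iv}, under the reduction $v=\bar u$ made there, is
\begin{equation}\label{Lx}
i\psi_x=\lambda S_0\psi,\qquad S_0=\begin{pmatrix}\theta&m\\ \bar m&-\theta\end{pmatrix}.
\end{equation}
In the arclength variable $y$, with $dy=\sqrt{\theta^2+|m|^2}\,dx$, it takes the HF form \cite{FT}
\begin{equation}\label{Ly}
i\psi'=\lambda S\psi,\qquad S=\begin{pmatrix}S_3&s\\ \bar s&-S_3\end{pmatrix}=S^\dagger,\qquad S^2=\one,
\end{equation}
where the prime denotes $\partial_y$. The spins $S$ which come from \eqref{Lx} have $S_3>0$, but we do not impose this before Section \ref{sx}. We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, so that $|X|^2=\frac12\tr X^2$ for traceless Hermitian $X$. The \emph{energy space} $\X_0$ consists of the spins with $S-\sigma_3\in H^1(\R)$. The mass and the energy are
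\[
N=\int(1-S_3)\,dy,\qquad E=\int|S'|^2dy .
\]
Since $|S-\sigma_3|^2=2(1-S_3)$, we have $\|S-\sigma_3\|_{H^1}^2=2N+E$.

The ratio $\psi_1/\psi_2$ satisfies a Riccati equation, whose expansion at $\lambda=0$ gives
\begin{equation}\label{rec}
iw_1'=s,\qquad iw_{j+1}'=2S_3w_j-\bar s\sum_{r=1}^{j-1}w_rw_{j-r}.
\end{equation}
Let $\X_n$ be the set of $S\in\X_0$ for which \eqref{rec} has a solution $w_1,\dots,w_n\in H^1$. This solution is unique. The distance in $\X_n$ is the sum of the $H^1$ distances of $S,w_1,\dots,w_n$. For $S\in\X_n$, $n\ge1$, put
\[
w=\sum_{j=1}^n\lambda^jw_j,\qquad w^*=\sum_{j=1}^n\lambda^j\bar w_j,\qquad U=\begin{pmatrix}1&w\\-w^*&1\end{pmatrix}.
\]
In general the star conjugates the coefficients of a series. By \eqref{rec} the residual of the Riccati equation is
\begin{equation}\label{rho}
\rho=\lambda(s+2S_3w-\bar sw^2)-iw'=2\lambda^{n+1}S_3w_n-\bar s\sum_{j+r\ge n}\lambda^{j+r+1}w_jw_r .
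\end{equation}
For a formal series $V=\one+O(\lambda)$ let $\Lambda[V]=V^{-1}(\lambda SV-iV')$ be the gauge-transformed Lax matrix. Multiplication gives
\begin{equation}\label{Lam}
\Lambda[U]=\lambda\begin{pmatrix}S_3-sw^*&0\\0&\bar sw-S_3\end{pmatrix}
+\frac1{1+ww^*}\begin{pmatrix}-w\rho^*&\rho\\ \rho^*&w^*\rho\end{pmatrix},
\end{equation}
which is diagonal modulo $\lambda^{n+1}$. Now take $n=k$ and define $W_j$ by
\[
W=U\sigma_3U^{-1}=\frac1{1+ww^*}\begin{pmatrix}1-ww^*&-2w\\-2w^*&ww^*-1\end{pmatrix}=\sigma_3+\sum_{j\ge1}\lambda^jW_j,\qquad W_0=\sigma_3.
\]
The $W_j$ with $j\ge1$ are traceless, Hermitian and belong to $H^1$. The identity $iW'=\lambda[S,W]-U[\Lambda[U],\sigma_3]U^{-1}$ shows that
\begin{equation}\label{Wrec}
iW_{j+1}'=[S,W_j]\quad(0\le j<k),\qquad i(W_{k+1})_{11}'=[S,W_k]_{11}.
\end{equation}
Hence the compatibility condition $i\lambda S_t-iM'+\lambda[S,M]=0$ of \eqref{Ly} and
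\begin{equation}\label{M}
i\psi_t=M\psi,\qquad M=\frac12\sum_{j=0}^k\lambda^{j-k}W_j,
\end{equation}
reduces to
\begin{equation}\label{flow}
S_t=\frac i2\,[S,W_k].
\end{equation}
This is the $k$-th negative flow, with dispersion law $\sigma_3/(2\lambda^k)$. Its right-hand side is defined on $\X_k$.

Since $S\,dy=S_0\,dx$, the relations \eqref{rec} and \eqref{Wrec} hold in the variable $x$ with $S_0$ in place of $S$. In that variable the $M$-operator is $M+\lambda hS_0$, and the compatibility condition is
\begin{equation}\label{flowx0}
S_{0,t}-(hS_0)_x=\frac i2[S_0,W_k],\qquad h=\frac1{2\theta}(W_{k+1})_{11}.
\end{equation}
Its diagonal part holds by \eqref{Wrec}, and the rest is the single equation
\begin{equation}\label{flowx}
m_t-(hm)_x=i\theta(W_k)_{12}-im(W_k)_{11}.
\end{equation}
For $k=1$ we put $w_1=u$, $m=iu_x$, and for $k=2$ we put $w_2=-2i\theta u$, $w_1=u_x$, $m=iu_{xx}$. Then \eqref{flowx} becomes, respectively,
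\begin{gather}
u_{xt}+\theta^{-1}(|u|^2u_x)_x+2\theta u=0,\label{k1}\\
iu_{xxt}+2\big((u\bar u_x-\bar uu_x)u_{xx}\big)_x+2|u_x|^2u_{xx}+4\theta^2u=0.\label{k2}
\end{gather}
These are the first two equations of \cite{Iv}. The third is the case $k=3$, where the nonlocal quantity called $R$ in \cite{Iv} equals $|w_1|^2w_1-w_3$.

\subsection{Spectral theory at finite energy}\label{spec}

Put $z=1/\lambda$ and let $z$ lie in the upper half-plane $\C_+$, so that $\kappa=-\im\lambda=|\lambda|^2\im z>0$. The \emph{Jost matrix} $\Phi(y,z)=(\phi_1,\phi_2)$ of $S\in\X_0$ is defined by
\begin{equation}\label{Jost}
i\Phi'=\lambda(S\Phi-\Phi\sigma_3),\qquad \phi_1(+\infty)=(1,0)^T,\qquad\phi_2(-\infty)=(0,1)^T.
\end{equation}
We discuss $\phi_2=(\beta,\alpha)^T$; the first column is symmetric. The integral equations are
\[
\beta=-i\lambda\int_{-\infty}^ye^{-2i\lambda(y-y')}\big(s\alpha-(1-S_3)\beta\big)dy',\qquad
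\alpha=1-i\lambda\int_{-\infty}^y\big(\bar s\beta+(1-S_3)\alpha\big)dy'.
\]
On a half-line where the $L^2$ norm of $S-\sigma_3$ is small they define a contraction for $\alpha\in L^\infty$, $\beta\in L^2\cap L^\infty$, locally uniformly in $z$. The solution continues to all $y$ and is holomorphic in $\C_+$. Since $(|\phi_2|^2)'=-2\kappa\,\phi_2^\dagger(S+\one)\phi_2\le0$, we have $|\phi_2|\le1$. Thus $s\alpha-(1-S_3)\beta$ has $L^2$ norm at most $\sqrt{2N}$, and Young's inequality gives $\|\beta\|_2\le|\lambda|\sqrt{2N}/(2\kappa)$. Together with $\|s\|_2\le\sqrt{2N}$ this yields
\begin{equation}\label{est}
|\phi_{1}|,|\phi_2|\le1,\qquad|\Phi_{12}|,|\Phi_{21}|\le\Big(\frac N{2\im z}\Big)^{1/2},\qquad|\Phi_{11}-1|,|\Phi_{22}-1|\le\frac{2N}{\im z}.
\end{equation}
Moreover $\beta\in H^1$ and $\alpha'\in L^1\cap L^2$. The determinant $a(z)=\det\Phi$ does not depend on $y$ and equals $\alpha(+\infty)$, so
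\begin{equation}\label{a}
|a|\le|\phi_1||\phi_2|\le1,\qquad|a-1|\le 2N/\im z .
\end{equation}
Any solution $\phi$ of the equation for $\phi_2$ which is bounded at $-\infty$ is a multiple of $\phi_2$. Indeed, $\det(\phi,\phi_2)$ is a constant times $e^{-2i\lambda y}$, which is unbounded there. The same holds for $\phi_1$ at $+\infty$.

Let $\mathcal G$ be the group of entire matrix functions of $z$ such that
\begin{equation}\label{red}
\det G(z)=1,\qquad G(\bar z)^\dagger G(z)=\one .
\end{equation}
These conditions imply $|G(\bar z)|=|G(z)^{-1}|=|G(z)|$. Let $\mathcal D$ be the set of matrices $D(z)=\diag(d_1,d_2)$, holomorphic in $\C_+$ and independent of $y$, with $|d_j|\le1$ and $|d_j-1|\le C/\im z$ for some $C$. It is closed under multiplication. Its elements will account for mass which might escape to infinity in a weak limit. We need three facts.

\medskip\noindent\textbf{(A) Growth.} \emph{Let $b$ be holomorphic in $\C_+$ with $|b|\le1$ and $|b-1|\le C_0/\im z$. Let $G$ be holomorphic and satisfy \eqref{red} in the disc $|z|<|z_0|+1$, and let $|bG|\le C_1$ in the upper half of this disc. Then $|G(z_0)|\le C_1e^{2C_0}$.}

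\smallskip
To see this put $v=-\log|b|\ge0$. The logarithm of the modulus of a bounded holomorphic function is majorised by its Poisson integral \cite[Ch.~II]{Gar}. In the half-plane $\im z>\eta>0$ this says
\[
\frac1\pi\int_\R\frac{Y^2}{\xi^2+Y^2}\,v(\xi+i\eta)\,d\xi\le Y\,v(i\eta+iY),\qquad Y>0.
\]
Letting $Y\to\infty$ we get $\int v(\xi+i\eta)\,d\xi\le\pi C_0$ for every $\eta>0$. The function $\log|G|$ is subharmonic, and by \eqref{red} it is at most $\log C_1+v(\xi+i|\eta|)$ at $z=\xi+i\eta$, $\eta\neq0$. Averaging over the disc $|z-z_0|<1$ gives $\log|G(z_0)|\le\log C_1+2C_0$.

\medskip\noindent\textbf{(B) Rigidity.} \emph{Let $S,\tilde S\in\X_0$ have Jost matrices $\Phi,\tilde\Phi$, and let $D,\tilde D\in\mathcal D$. If for every $y$ there is $K\in\mathcal G$ with $K\Phi D=\tilde\Phi\tilde D$, then $S=\tilde S$ and $D=\tilde D$.}

\smallskip
Indeed, $b=\det(\Phi D)$ satisfies the hypotheses of (A), and $bK=\tilde\Phi\tilde D\operatorname{adj}(\Phi D)$ has norm at most $2$ in $\C_+$. So $K$ is a bounded entire function, hence constant. Letting $z\to i\infty$ in \eqref{est} gives $K=\one$. The matrix $\Phi D=\tilde\Phi\tilde D$ is invertible for large $\im z$ and solves the differential equation \eqref{Jost} for both spins. Therefore $S=\tilde S$, and then $D=\tilde D$.

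\medskip\noindent\textbf{(C) Compactness.} \emph{Let $S^\nu$ and $\tilde S^\nu$ be bounded sequences in $\X_0$, with $S^\nu\to S$ weakly in $H^1$. Suppose that
\[
G^\nu\Phi^\nu=\tilde\Phi^\nu e^{-i\Omega^\nu\sigma_3},
\]
where $G^\nu(y,\cdot)$ and the scalar $\Omega^\nu$ are holomorphic in discs $|z|<R_\nu\to\infty$, $G^\nu$ satisfies \eqref{red}, and $\Omega^\nu\to\Omega$ locally uniformly. Then a subsequence of $\tilde S^\nu$ converges weakly to some $\tilde S\in\X_0$, and there are $D,\tilde D\in\mathcal D$ and $G(y,\cdot)\in\mathcal G$ with
\[
G\Phi D=\tilde\Phi\tilde De^{-i\Omega\sigma_3}.
\]
If $S^\nu=S$ for all $\nu$, then $D=\one$.}

\smallskip
For the proof we pass to a subsequence along which the spins converge weakly, hence locally uniformly. By Montel's theorem we may assume that $\Phi^\nu(0,\cdot)$ and $\tilde\Phi^\nu(0,\cdot)$ converge. The differential equation then gives convergence for every $y$. The limit of $\Phi^\nu$ is a bounded solution of the equation for $S$, so it equals $\Phi D$ with $D$ diagonal and holomorphic. The entries $d_1,d_2$ are the limits of its diagonal entries at $+\infty$ and $-\infty$ respectively. They inherit the bounds \eqref{est}, with $N$ replaced by $\sup N(S^\nu)$, so $D\in\mathcal D$. In the same way $\tilde\Phi^\nu\to\tilde\Phi\tilde D$. Finally $|a^\nu G^\nu|\le2e^{|\Omega^\nu|}$, so $G^\nu(y,\cdot)$ is locally uniformly bounded in $\C$ by (A) and \eqref{a}. It converges wherever $\im z$ is large. By Vitali's theorem it converges everywhere, to an element of $\mathcal G$.

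\subsection{Isospectral dressing}\label{dress}

Let $\mathfrak A$ be the algebra of matrix functions with entries in $H^1$ whose diagonal entries also belong to $W^{1,1}$. It contains $S-\sigma_3$ for every $S\in\X_0$. For a vector $f$ put $f^\perp=(-\bar f_2,\bar f_1)^T$. If $f$ solves \eqref{Ly} at $\lambda$, then $f^\perp$ solves it at $\bar\lambda$.

Fix $\zeta$ with $|\im\zeta|>2N$ and take the following solution of \eqref{Ly} at $z=\zeta$:
\[
f=e^{-iy/\zeta}\phi_1(y,\zeta)\quad\text{if }\im\zeta>0,\qquad
f=\big(e^{iy/\bar\zeta}\phi_2(y,\bar\zeta)\big)^\perp\quad\text{if }\im\zeta<0.
\]
Define
\[
P=\frac{ff^\dagger}{|f|^2},\qquad A=\zeta P+\bar\zeta(\one-P),\qquad\tilde S=ASA^{-1}.
\]
By \eqref{a} the Jost column used here has length at least $|a|>0$. The properties of $\alpha$ and $\beta$ therefore give $P-\diag(1,0)\in\mathfrak A$. Thus $A-A_\infty\in\mathfrak A$, where $A_\infty=\diag(\zeta,\bar\zeta)$ is the limit at \emph{both} ends of the line. Since $A/|\zeta|$ is unitary, $\tilde S\in\X_0$.

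The matrix $F=(f,f^\perp)$ satisfies $A=FA_\infty F^{-1}$ and $iF'F^{-1}=SA^{-1}$. Hence $iA'=S-\tilde S$, and the dressing factor $g=\one-\lambda A$ satisfies
\begin{equation}\label{g}
ig'=\lambda(\tilde Sg-gS).
\end{equation}
Comparing limits at infinity we find
\begin{equation}\label{gPhi}
(z-A)\Phi=\tilde\Phi\,(z-A_\infty).
\end{equation}

This dressing preserves $N$ and $E$. For $N$ it follows from $\tilde S_3=S_3-iA_{11}'$. For $E$ put $\Sigma=2P-\one$, $\omega=\im(1/\zeta)$ and $c=\frac12\tr\Sigma S=f^\dagger Sf/|f|^2$. Then $A^{-1}A'=-i[A^{-1},S]=\omega[\Sigma,S]$, and \eqref{Ly} gives the derivative of $c$:
\[
A^{-1}\tilde S'A=S'+4\omega(\Sigma-cS),\qquad c'=\tfrac12\tr\Sigma S'+2\omega(1-c^2).
\]
Since $\tr SS'=0$, these combine into $|\tilde S'|^2=|S'|^2+8\omega c'$, and $c\to1$ at both ends.

Now fix $k$ and a real $\tau\ne0$. The roots $\zeta_1,\dots,\zeta_k$ of $1-i\tau z^k/2$, taken in any fixed order, satisfy
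\[
|\im\zeta_j|\ge(2/|\tau|)^{1/k}\sin(\pi/2k),
\]
which exceeds $2N$ for small $\tau$. We dress successively at $\zeta_1,\dots,\zeta_k$, with matrices $A_1,\dots,A_k$, and then conjugate the spin by $\sigma_3$. Denote the result by $\tilde S=\mathcal B_\tau S$, and put $B(z)=-\frac{i\tau}2\sigma_3(z-A_k)\cdots(z-A_1)$. By \eqref{gPhi},
\begin{equation}\label{B}
B\Phi=\tilde\Phi\Big(\one-\frac{i\tau}2z^k\sigma_3\Big),\qquad\tilde S=B(0)SB(0)^{-1}.
\end{equation}
Also $\det B=1+\tau^2z^{2k}/4$ and $B(\bar z)^\dagger B(z)=(\det B)\one$. Since $N$ is unchanged, the step can be repeated indefinitely. Let $G$ be the product of the matrices $B$ of $\ell$ steps, divided by $(1+\tau^2z^{2k}/4)^{\ell/2}$. It is holomorphic for $|z|^k<2/|\tau|$, satisfies \eqref{red}, and
\begin{equation}\label{steps}
G\Phi=\Phi^{(\ell)}e^{-i\ell\arctan(\tau z^k/2)\sigma_3},
\end{equation}
where $\Phi^{(\ell)}$ is the Jost matrix of $\mathcal B_\tau^\ell S$.

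\section{The Cauchy problem in the energy space}

Let $S\in\X_0$, $t\in\R$ and $\Omega=tz^k/2$. We look for $\tilde S\in\X_0$ such that
\begin{equation}\label{def}
G\,\Phi=\tilde\Phi\,e^{-i\Omega\sigma_3}\qquad\text{with }G(y,\cdot)\in\mathcal G\text{ for every }y.
\end{equation}
We shall see in Section \ref{motion} that this is the integrated form of the Lax pair, with $G$ the propagator of \eqref{M}. Unlike \eqref{flow}, it makes sense on all of $\X_0$. For any given $\Omega$ there is at most one solution, by (B) applied to the quotient of two matrices $G$.

To construct it, take $\tau_\nu\to0$ and $\ell_\nu\tau_\nu\to t$, and put $\tilde S^\nu=\mathcal B_{\tau_\nu}^{\ell_\nu}S$. These spins have the same $N$ and $E$ as $S$, and $\ell_\nu\arctan(\tau_\nu z^k/2)\to\Omega$. By \eqref{steps} and (C), a subsequence has a weak limit $\tilde S$ with
\[
G\Phi=\tilde\Phi\tilde De^{-i\Omega\sigma_3},\qquad N(\tilde S)\le N(S),\qquad E(\tilde S)\le E(S).
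\]
To show that nothing is lost in this limit, we repeat the construction starting from $\tilde S$, with $-t$ in place of $t$. We get a spin $\hat S$ with
\[
\hat G\tilde\Phi=\hat\Phi\hat De^{i\Omega\sigma_3},\qquad N(\hat S)\le N(\tilde S),\qquad E(\hat S)\le E(\tilde S).
\]
Then $\hat GG\Phi=\hat\Phi\hat D\tilde D$, and (B) gives $\hat S=S$ and $\hat D\tilde D=\one$. The diagonal entries of $\hat D$ and $\tilde D$ have modulus at most one, so they are unimodular, hence constant, hence equal to $1$. Thus $\tilde S$ solves \eqref{def} and has the same $N$ and $E$ as $S$. Weak convergence with convergence of the norms is strong convergence. By uniqueness the whole sequence $\tilde S^\nu$ converges to $\tilde S$ in $\X_0$.

We write $\tilde S=T_k(t)S$. Taking determinants in \eqref{def} shows that $a$ is conserved. When two relations \eqref{def} are composed, the functions $\Omega$ add. Uniqueness therefore implies that each $T_k$ is a group and that these groups commute.

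It remains to check continuity. Let $t_\nu\to t$ and let $S^\nu\to S$ weakly. By (C), any subsequence of $T_k(t_\nu)S^\nu$ has a further subsequence with a weak limit $\hat S$, and $\hat G\Phi D=\hat\Phi\hat De^{-i\Omega\sigma_3}$. Comparing with \eqref{def} gives $\hat GG^{-1}\tilde\Phi D=\hat\Phi\hat D$, so $\hat S=T_k(t)S$ by (B). If $S^\nu\to S$ strongly, the conservation of $2N+E$ makes the convergence strong. We have proved the following.

\begin{theorem}\label{T1}
For every $k\ge1$, $t\in\R$ and $S\in\X_0$, the problem \eqref{def} with $\Omega=t/(2\lambda^k)$ has exactly one solution $T_k(t)S\in\X_0$. The $T_k$ are commuting one-parameter groups which conserve $N$, $E$ and $a$. The map $(t,S)\mapsto T_k(t)S$ is continuous on $\R\times\X_0$, and is also sequentially continuous for the weak $H^1$ topology. Moreover $\mathcal B_\tau^\ell S\to T_k(t)S$ in $H^1$ as $\tau\to0$ and $\ell\tau\to t$.
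\end{theorem}

\section{Classical solutions}

\subsection{Conserved quantities and invariance of the constraints}\label{cons}

Let $n\ge1$, independent of $k$. Consider formal series $V=\one+\sum_{j\ge1}\lambda^jV_j$ with $V_j\in\mathfrak A$; they form a group. The coefficients of $\Lambda[V]_{22}+\lambda$ are integrable, so we may define
\[
\mathcal I[V]=\int\big(\Lambda[V]_{22}+\lambda\big)dy .
\]
Call $V$ \emph{adapted} if $\Lambda[V]$ is diagonal modulo $\lambda^{n+1}$. For $S\in\X_n$ the series $U$ is adapted, by \eqref{Lam}. We claim that an adapted $V$ exists only if $S\in\X_n$, and that
\begin{equation}\label{stat}
\mathcal I[V]=\mathcal I[U]\quad\text{modulo }\lambda^{2n+2}.
\end{equation}
This is an instance of the $2n+1$ rule of perturbation theory.

Multiplying $V$ on the right by a diagonal element $\Delta$ of the group keeps it adapted. It changes $\Lambda_{22}$ by $-i(\log\Delta_{22})'$, whose integral is zero. So we may assume $V_{11}=V_{22}=1$. The computation which gave \eqref{Lam} shows that the off-diagonal entries of $(\det V)\Lambda[V]$ are the Riccati residual of $V_{12}$ and the conjugate residual of $-V_{21}$. Hence $S\in\X_n$ and $V=U$ modulo $\lambda^{n+1}$. Up to another diagonal factor we then have $V=U(\one+\Gamma)$, with $\Gamma$ off-diagonal and $O(\lambda^{n+1})$. Therefore
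\[
\Lambda[V]=\Lambda[U]+[\Lambda[U],\Gamma]-i\Gamma'+O(\lambda^{2n+2}).
\]
The diagonal part of the commutator involves only the off-diagonal part of $\Lambda[U]$, so it is $O(\lambda^{2n+2})$. This proves \eqref{stat}.

Define $I_n(S)$ as the real part of the coefficient of $\lambda^{2n+1}$ in $\mathcal I[U]$. For the dressing of Section \ref{dress}, put $g_\infty=\one-\lambda A_\infty$ and $V=gUg_\infty^{-1}$. This series belongs to the group. By \eqref{g}, the matrix $\Lambda[V]$ computed for $\tilde S$ is $g_\infty\Lambda[U]g_\infty^{-1}$. So $V$ is adapted to $\tilde S$, and $\mathcal I[V]=\mathcal I[U]$. Conjugation by $\sigma_3$ only changes the signs of $s$ and $w$. We conclude that \emph{$\mathcal B_\tau$ preserves $\X_n$ and $I_n$.}

From \eqref{rho} and \eqref{Lam} we read off
\begin{equation}\label{In}
I_n=2\|w_n\|_2^2-2\int(1-S_3)|w_n|^2dy+\re\int Q_n\,dy .
\end{equation}
Here $Q_n$ is a finite sum of monomials. Apart from a possible factor $S_3$, each contains at most one factor $w_n$ or $\bar w_n$, and at least three factors taken from $s,w_1,\dots,w_{n-1}$ and their conjugates. For example $I_1=2\int S_3|w_1|^2dy$, the complex version of an integral used in \cite{PS}. The functional $I_n$ is continuous on $\X_n$. On a bounded subset of $\X_{n-1}$ the norm $\|w_n'\|_2$ is bounded by \eqref{rec}, so $\|w_n\|_\infty^2\le C\|w_n\|_2$. Consequently
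\begin{equation}\label{coer}
\big|I_n-2\|w_n\|_2^2\big|\le C(1+\|w_n\|_2).
\end{equation}
This has the following consequence.

\medskip\noindent\textbf{(D)} \emph{Let $S^\nu\in\X_n$ converge to $S$ in $\X_{n-1}$, and let $I_n(S^\nu)\to I\in\R$. Then $S\in\X_n$ and $I_n(S)\le I$. If $I_n(S)=I$, then $S^\nu\to S$ in $\X_n$.}

\smallskip
Indeed, $w_n^\nu$ is bounded in $H^1$ by \eqref{coer}, and its derivative converges in $L^2$ by \eqref{rec}. So $S\in\X_n$, and $w_n^\nu\to w_n$ weakly and boundedly pointwise. In the last two terms of \eqref{In} the factors other than $w_n,\bar w_n$ have a product which converges in $L^1$, so these terms converge. The first term is weakly lower semicontinuous, and its convergence implies $w_n^\nu\to w_n$ in $L^2$.

\medskip
We can now prove by induction on $n$ that $T_k(t)$ preserves $\X_n$ and $I_n$, is jointly continuous on $\R\times\X_n$, and is the limit of $\mathcal B_\tau^\ell$ in $\X_n$. The induction starts from Theorem \ref{T1}. Let $S\in\X_n$. The spins $\mathcal B_\tau^\ell S$ converge to $T_k(t)S$ in $\X_{n-1}$ and all have the value $I_n(S)$. By (D), $T_k(t)S\in\X_n$ and $I_n(T_k(t)S)\le I_n(S)$. Applying this to $T_k(t)S$ and $-t$ gives equality. The last assertion of (D) then gives the convergence of $\mathcal B_\tau^\ell S$ in $\X_n$. It also gives $T_k(t_\nu)S^\nu\to T_k(t)S$ in $\X_n$ whenever $t_\nu\to t$ and $S^\nu\to S$ in $\X_n$.

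\subsection{The equation of motion}\label{motion}

For $S\in\X_k$ define the formal series
\[
\Psi=U\exp\Big(-i\lambda\int_{-\infty}^y\diag\big(S_3-1-sw^*,\;1-S_3+\bar sw\big)dy'\Big).
\]
By \eqref{Lam} it solves the differential equation \eqref{Jost} modulo $\lambda^{k+1}$, and it tends to $\one$ at $-\infty$. These two properties determine it modulo $\lambda^{k+1}$, since the lowest nonzero coefficient of a difference would be constant. Its coefficients depend continuously, in the supremum norm, on $S\in\X_k$, and $\Psi\sigma_3\Psi^{-1}=W$.

By \eqref{g} and this uniqueness, a dressing acts by $g\Psi=\tilde\Psi g_\infty$ modulo $\lambda^{k+1}$. For $\tilde S=\mathcal B_\tau S$ it follows that
\[
\lambda^kB(1/\lambda)=\tilde\Psi\Big(\lambda^k-\frac{i\tau}2\sigma_3\Big)\Psi^{-1}\quad\text{modulo }\lambda^{k+1}.
\]
The coefficient of $\lambda^k$ gives $B(0)=\one-\frac{i\tau}2Z$, where $Z$ is the coefficient of $\lambda^k$ in $\tilde\Psi\sigma_3\Psi^{-1}$. With \eqref{B} we obtain the exact identity
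\begin{equation}\label{disc}
\tilde S-S=\frac{i\tau}2\,(\tilde SZ-ZS).
\end{equation}
Fix $t\neq0$, take $\tau=t/\nu$ and write $S(t)=T_k(t)S$. By Section \ref{cons}, the distance in $\X_k$ between $\mathcal B_\tau^\ell S$ and $S(\ell\tau)$ tends to zero uniformly in $0\le\ell\le\nu$. (Otherwise choose a subsequence of exceptional $\ell$ along which $\ell\tau$ converges.) So the matrix $Z$ of the $\ell$-th step differs from $W_k(\ell\tau)$ by $o(1)$, uniformly in $\ell$ and $y$. Summing \eqref{disc} and letting $\nu\to\infty$ gives
\[
S(t)-S(0)=\frac i2\int_0^t[S,W_k]\,dt'.
\]
The integrand is continuous with values in $H^1$. Thus $S-\sigma_3\in C^1(\R;H^1)$ and \eqref{flow} holds.

Conversely, let $S\in C(J;\X_k)$ solve \eqref{flow} on an interval $J\ni0$. Define $G$ by $iG_t=MG$, $G|_{t=0}=\one$. The matrix $M$ is a traceless polynomial in $z$, Hermitian for real $z$, so $G(y,t,\cdot)\in\mathcal G$. For fixed $z$ the equation is linear in the Banach algebra of matrices which are constant plus $H^1$. Hence $G-e^{-itz^k\sigma_3/2}\in C^1(J;H^1)$, and this difference vanishes at $y=\pm\infty$. By the compatibility condition, the matrix
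\[
H=iG'-\lambda S(t)G+\lambda GS(0)
\]
satisfies $iH_t=MH$ and $H|_{t=0}=0$, so it vanishes. Therefore $G\Phi(0)e^{itz^k\sigma_3/2}$ satisfies all the conditions \eqref{Jost} for $S(t)$. This is \eqref{def}, and so $S(t)=T_k(t)S(0)$.

\subsection{Density of the constrained data}

We finally show that $\X_n$ is dense in $\X_0$. Cutting off $s$ at large $|y|$, where $S_3=\sqrt{1-|s|^2}$, and translating, it suffices to approximate a spin for which $S-\sigma_3$ has compact support in $y<0$. Solve \eqref{rec} for $y\le0$, with $w_j=0$ near $-\infty$. We steer the $w_j$ back to zero with a long and low tail.

Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$, $\chi\not\equiv0$. For $0\le\eta=\varepsilon y\le1$ put
\[
s=\varepsilon q(\eta),\qquad S_3=\sqrt{1-|s|^2},\qquad q=\chi(\eta)\sum_{r=0}^{n-1}c_r(1-\eta)^r,\qquad w_j=\varepsilon^{1-j}p_j(\eta).
\]
Then \eqref{rec} becomes
\[
i\partial_\eta p_1=q,\qquad i\partial_\eta p_{j+1}=2\sqrt{1-\varepsilon^2|q|^2}\,p_j-\varepsilon^2\bar q\sum_{r=1}^{j-1}p_rp_{j-r},\qquad p_j(0)=\varepsilon^{j-1}w_j(0).
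\]
The values $p_j(1)$ depend smoothly on $\varepsilon$ and $c\in\C^n$. At $\varepsilon=0$,
\[
p_j(1)=\text{const}+\frac{2^{j-1}}{i^j(j-1)!}\int_0^1(1-\eta)^{j-1}q\,d\eta .
\]
This is an affine function of $c$, and its linear part is invertible because it is a Gram matrix up to nonzero factors in the rows. The implicit function theorem gives a bounded $c(\varepsilon)$ with $p_1(1)=\dots=p_n(1)=0$ for small $\varepsilon$. Put $S=\sigma_3$ for $y\ge1/\varepsilon$. All the $w_j$ now have compact support, so the new spin lies in $\X_n$. It differs from the old one by $O(\varepsilon^{1/2})$ in $H^1$. Altogether we have obtained the following.

\begin{theorem}\label{T2}
Let $k,n\ge1$. The set $\X_n$ is dense in $\X_0$ and invariant under $T_k$. The action is continuous on $\R\times\X_n$ and conserves $I_n$. For $S\in\X_k$ the function $T_k(t)S$ is a global solution of \eqref{flow}, of class $C^1$ in $t$ with values in $\sigma_3+H^1$. It is the only solution in $C(J;\X_k)$ with this initial value, on any interval $J\ni0$. In particular $T_k$ is the unique continuous extension of the classical flow to the energy space.
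\end{theorem}

\section{The flows in the original variable}\label{sx}

Let $m_0\in H^1(\R)$. Put
\[
y=\theta x+\int_{-\infty}^x\big(\sqrt{\theta^2+|m_0|^2}-\theta\big)dx',\qquad S(0)=\frac{S_0}{\sqrt{\theta^2+|m_0|^2}}\in\X_0,
\]
where $S_0$ is formed from $m_0$. With $S(t)=T_k(t)S(0)$, the solution in parametric form is
\begin{equation}\label{par}
x(y,t)=\frac1\theta\Big(y-\int_{-\infty}^y(1-S_3)\,dy'\Big),\qquad m\big(x(y,t),t\big)=\frac{\theta s}{S_3}.
\end{equation}
Let $J$ be the largest interval containing $0$ on which $\inf_yS_3>0$. It is open by continuity. On $J$ the map $y\mapsto x$ is a $C^1$ diffeomorphism with $x'=S_3/\theta$. This map and its derivative depend continuously, in the supremum norm, on $S\in\X_0$. Composition with such maps and their inverses is continuous on $H^1$. Hence $m\in C(J;H^1)$, and $m$ depends continuously on $m_0$ on compact subintervals of $J$.

Call $m_0$ \emph{admissible} if $S(0)\in\X_k$. By a \emph{strong solution} of \eqref{flowx} we mean one for which $m,w_1,\dots,w_k$ are continuous in $t$ with values in $H^1$; then $m_t$ is continuous with values in $L^2$. For admissible data, \eqref{Wrec} and \eqref{flow} give $S_{3,t}=-\theta h'$, so $x_t=-h$. Since $S=x'S_0$, the chain rule gives
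\begin{equation}\label{chain}
S_t\big|_y=x'\big(S_{0,t}-(hS_0)_x\big).
\end{equation}
Thus \eqref{flow} implies \eqref{flowx0}, and $m$ is a strong solution.

Conversely, for a strong solution $h$ is continuous in $t$ with values in $H^2$, by \eqref{Wrec}. So $x_t=-h(x,t)$ defines a $C^1$ flow, which we start from the above $x(y,0)$. By \eqref{chain} the matrix $S=x'S_0$ solves \eqref{flow}. It follows that $S^2=\one$ for all $t$, so $x'=(\theta^2+|m|^2)^{-1/2}$ and $S$ is continuous with values in $\X_k$. By Theorem \ref{T2} the solution coincides with \eqref{par}.

At a finite endpoint of $J$ we have $\inf_yS_3\to0$, which means $\|m\|_\infty\to\infty$. Small data exclude this, by the argument of \cite{PS}. Indeed
\[
2(1-S_3)=|S-\sigma_3|^2\le\|S-\sigma_3\|_2\|S'\|_2=\sqrt{2NE},
\]
so $J=\R$ if $NE<2$. At $t=0$ we have $|S_x|\le|m_{0,x}|(\theta^2+|m_0|^2)^{-1/2}$, and therefore
\[
N=\int\big(\sqrt{\theta^2+|m_0|^2}-\theta\big)dx\le\frac{\|m_0\|_2^2}{2\theta},\qquad E\le\frac{\|m_{0,x}\|_2^2}{\theta^3}.
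\]
For $k=1$ admissibility means $u_0\in H^2$, and for $k=2$ it means $u_0\in H^3$. In these cases $u=w_1$ and $u=iw_2/(2\theta)$ respectively, and continuous dependence in these norms follows from Theorem \ref{T2}. This gives our last statement.

\begin{theorem}\label{T3}
For every $k\ge1$ and every admissible $m_0$, the formulae \eqref{par} give the unique maximal strong solution of \eqref{flowx}. On compact subintervals of $J$ the solution depends continuously on the data, and \eqref{par} extends it continuously to all $m_0\in H^1$. At a finite endpoint of $J$ the norm $\|m\|_\infty$ blows up, while $S$ and $x(y,t)$ continue for all time. If $\|m_0\|_2\|m_{0,x}\|_2<2\theta^2$, then $J=\R$.

In particular the second negative flow \eqref{k2} is locally well-posed in $H^3(\R)$, has a global parametric solution for every $u_0\in H^3$, and is globally well-posed when $\|u_{0,xx}\|_2\|u_{0,xxx}\|_2<2\theta^2$.
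\end{theorem}

\section{Conclusions}

The dressing method, used in \cite{Iv} to produce one soliton of each of the first two negative flows, produces in the limit every finite-energy solution of every negative flow. The dressing points $\zeta_j$ move away from the real axis into the region where $a$ is close to $1$. For this reason no information on the eigenvalues or on the reflection coefficient is needed. The constraints defining $\X_k$ persist in time, but the flow does not require them. For data outside $\X_k$ the solution is understood in the sense of \eqref{def}, or equivalently as the limit of classical solutions.

We have used the $SU(2)$ reduction, which gives the bounds \eqref{est}, and the condition $\theta>0$. The unreduced systems of \cite{Iv} and the limit $\theta\to0$ are not covered. The constant $2\theta^2$ in Theorem \ref{T3} is not claimed to be optimal. Since all the flows commute and share the integrals $I_n$, it would be interesting to use them to study the stability of multisolitons and the long-time behaviour in the energy space.

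\end{document}
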